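\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fw}{\mathsf{w}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\supp}{\operatorname{supp}}

\title{Multiplicity of eigenvalues on surfaces\\ with a flat unitary bundle of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove that the $k$-th eigenvalue of a Schr\"odinger operator twisted by a flat unitary bundle of rank $r$ over an oriented surface $M$ has multiplicity at most $C(k+r(b_1(M)+1))$. The constant $C$ is absolute: it does not depend on the metric, the scalar potential or the holonomy. This extends Cheng's topological bound to non-abelian holonomy, where eigensections have no nodal domains.

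The bound follows from a converse to Courant's theorem for flat bundles: up to a constant factor and a topological term, the Morse index is realized by pointwise orthogonal sections.

\tableofcontents

\section{Introduction}

The topology of a surface restricts how degenerate its spectrum can be. Cheng \cite{Ch} discovered that on a closed oriented surface of genus $g$, the multiplicity of the $k$-th eigenvalue of the Laplacian is bounded in terms of $k$ and $g$ alone. Besson \cite{Be} obtained the bound $2k+4g-1$, where eigenvalues are numbered from $1$. Improvements, valid for any scalar potential, are due to Nadirashvili \cite{Na} and S\'evennec \cite{Se}. Recently Chen--Long--Zhang \cite{CLZ} showed that the maximal multiplicity for Schr\"odinger operators on the sphere is exactly $k$ for $k\geq3$. There is no such bound in dimension at least three, see Colin de Verdi\`ere \cite{CdV}.

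For sections of a bundle with a connection, there is no such bound even on the sphere. By Colin de Verdi\`ere--Torki \cite{CT} and Besson--Colbois--Courtois \cite{BCC}, the curvature of a line bundle can make the ground state arbitrarily degenerate. Erd\H{o}s \cite{Er} estimated this degeneracy by the total curvature, with constants depending on the geometry of the surface. For flat line bundles over plane domains, Helffer, M. and T. Hoffmann-Ostenhof and Owen \cite{HHOO} gave a topological bound for the ground state when the holonomy around each hole is $-1$. In that case the bundle is real and nodal lines are available.

This leaves the question whether flatness alone restores Cheng's theorem. We answer it affirmatively, for every rank and every holonomy.

More precisely, let $M$ be a connected oriented Riemannian surface, possibly with boundary, such that $b_1(M):=\dim H_1(M,\R)$ is finite. It need not be compact or complete. Let $(F,\nabla)$ be a Hermitian vector bundle of rank $r$ with a flat unitary connection. We fix $V\in C^\infty(M,\R)$ and $\beta\in C^\infty(\partial M,\R)$. For a smooth section $u$ with compact support, which may meet $\partial M$, we put
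\begin{equation}\label{eq_form}
Q^F(u):=\int_M\big(|\nabla u|^2+V|u|^2\big)+\int_{\partial M}\beta|u|^2 .
\end{equation}
We assume that $Q^F$ is bounded below and that the associated Friedrichs extension of $\nabla^*\nabla+V$ has compact resolvent. Both conditions are automatic for compact $M$. Let $\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues, repeated according to multiplicity.

\begin{thm}\label{thm_mult}
There is an absolute constant $C$ such that for all $M,F,V,\beta$ as above and all $k\geq1$,
\begin{equation}\label{eq_main}
\#\{j:\lambda_j\leq\lambda_k\}\leq C\big(k+r(b_1(M)+1)\big).
\end{equation}
In particular, the multiplicity of $\lambda_k$ satisfies the same bound.
\end{thm}

\begin{rem}
a) The linear growth in $k$ is optimal by \cite{CLZ}, and direct sums show that the linear growth in $r$ is optimal. By Colbois--Colin de Verdi\`ere \cite{CC}, the eigenvalue $\lambda_{r+1}$ of the trivial bundle can have multiplicity of order $r\sqrt{b_1(M)}$. We do not determine the optimal growth in $b_1(M)$, and we do not optimize $C$.

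b) Since $M$ may be non-compact, the theorem covers Dirichlet conditions, conical points and punctures with non-trivial monodromy, besides Neumann and Robin conditions.
\end{rem}

Our second result compares two numbers. Let $N(Q^F)$ be the \emph{index} of $Q^F$, that is, the maximal dimension of a space of smooth compactly supported sections on which $Q^F$ is negative definite. Let $K(Q^F)$ be the same maximum, taken only over spaces having a basis $u_1,u_2,\ldots$ with
\[
\langle u_i(x),u_j(x)\rangle=0\qquad\text{for all }x\in M,\ i\neq j .
\]
For $r=1$, it counts disjoint open sets on which $Q^F$ takes a negative value, as in the theory of spectral minimal partitions \cite{HHT}. The obvious inequality $K\leq N$ is what lies behind Courant's nodal domain theorem.

\begin{thm}\label{thm_conv}
There is an absolute constant $C$ such that for compact $M$,
\begin{equation}\label{eq_conv}
N(Q^F)\leq C\big(K(Q^F)+r(b_1(M)+1)\big).
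\end{equation}
\end{thm}

Let us explain why the method of \cite{Ch}, \cite{Be}, \cite{HHOO} does not apply. It produces an eigenfunction with a zero of high order and counts its nodal domains. The components of a section of $F$ are defined only on the universal cover. Their nodal domains need not embed in $M$, so they do not give test sections. A direct comparison with the scalar operator fails too: on a long thin cylinder with non-trivial holonomy, arbitrarily many scalar eigenvalues lie below $\lambda_1$.

We show that such cylinders are the only obstruction. We cut out of $M$ a controlled number of annuli, on which the holonomy is abelian, along the streamlines of a twisted ground state. We then prove that the cut creates few new unstable regions. On the remaining surface we compare with the scalar operator by means of an extremal potential.

Several ingredients have known ancestors. The extremal problem resembles the construction of isotropic position by Forster \cite{Fo} and the optimization over bounded potentials by Grigor'yan--Nadirashvili--Sire \cite{GNS}. Localization by a normalized spectral embedding comes from Lee--Oveis Gharan--Trevisan \cite{LOT}. Section \ref{sect_sep} combines the separators of Lipton--Tarjan \cite{LT} and Aleksandrov--Djidjev \cite{AD}, the tree-cotree decomposition of Eppstein \cite{Ep} and a packing argument of Robertson--Seymour \cite{RS}. We prove the versions that we need.

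Let us describe the plan of the paper. Section \ref{sect_forms} contains some facts on quadratic forms and a normal form on annuli. In Section \ref{sect_cut}, we deduce Theorems \ref{thm_mult}, \ref{thm_conv} from a comparison result, Theorem \ref{thm_stab}, which is established in Section \ref{sect_stab}.

\medskip
\noindent\textbf{Notation.}
All surfaces are oriented and have smooth, possibly empty, boundary with outward normal $\nu$. All connections are unitary. The letter $C$ stands for absolute constants. For any Hermitian bundle $E$ with a connection, flat or not, $Q^E$ is defined by (\ref{eq_form}). We write $Q$ for the form on functions and $Q(\cdot,\cdot)$ for its polarization. For a bounded function $W$, we put $(Q^E+W)(u):=Q^E(u)+\int W|u|^2$.

\section{Quadratic forms on surfaces}\label{sect_forms}

We collect here the analytic tools used in the sequel. Section \ref{sect_loc} is about localization, and Section \ref{sect_ann} is about annuli.

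\subsection{Unstable sets and localization}\label{sect_loc}

Let $Y$ be a compact surface with a form $Q^E$. An open subset of $Y$, which may meet $\partial Y$, is \emph{$Q^E$-unstable} if it contains the support of a smooth section $u$ with $Q^E(u)<0$. By Kato's inequality
\begin{equation}\label{eq_kato}
Q(|u|)\leq Q^E(u),
\end{equation}
such a set is $Q$-unstable.

If $u$ is Lipschitz and $Q^E(u)<0$, then some component $D$ of $\{u\neq0\}$ is $Q^E$-unstable. Indeed, $Q^E(u)=\sum_DQ^E(1_Du)$, and $1_Du$ is an $H^1$-limit of smooth sections supported in $D$. Hence in rank one, $K(Q^E)$ is the maximal number of pairwise disjoint connected $Q^E$-unstable sets.

Suppose that $h\in C^1(Y)$ is positive and $(Q+W)(h,v)=0$ for all $v\in H^1(Y)$. Taking $v=h|s|^2$ gives the ground state representation
\begin{equation}\label{eq_gs}
Q^E(hs)=\int_Yh^2|\nabla s|^2-\int_YWh^2|s|^2,\qquad s\in H^1(Y,E).
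\end{equation}

The following lemma replaces a Dirichlet condition by a potential.

\begin{lem}\label{lem_conf}
Let $Z\subset\Omega\subset Y$, with $Z$ compact and $\Omega$ open. There are smooth real functions $V_1$ and $\chi$, with $V_1=0$ on $Z$ and $\supp\chi\subset\Omega$, such that $(Q^E+V_1)(u)\geq Q^E(\chi u)$ for all $u$.
\end{lem}

\begin{proof}
Choose smooth $\chi,\chi'$ with $\chi^2+\chi'^2=1$, $\supp\chi\subset\Omega$ and $\chi=1$ near $Z$. Then
\[
Q^E(u)=Q^E(\chi u)+Q^E(\chi'u)-\int_Y\big(|d\chi|^2+|d\chi'|^2\big)|u|^2 .
\]
As $Q^E$ is bounded below, any $V_1\geq0$ which vanishes on $Z$ and is large on $\supp\chi'$ will do.
\end{proof}

Finally, in a parallel frame of a flat bundle, the components of an eigensection solve a scalar Schr\"odinger equation. By unique continuation, a non-zero eigensection on a connected surface vanishes only on a null set. In particular, the first Dirichlet eigenvalue strictly decreases when an open set is added to a connected domain.

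\subsection{Normal coordinates on an annulus}\label{sect_ann}

Let $A$ be a compact Riemannian annulus with a potential $V$. We denote by $L_\alpha$ the flat line bundle with holonomy $e^{\pm i\alpha}$, $0\leq\alpha\leq\pi$, and by $\lambda_D(A,\alpha)$ its first Dirichlet eigenvalue. The sign plays no role, by complex conjugation.

\begin{prop}\label{prop_normal}
Suppose that $\lambda_D(A,0)<0<\lambda_D(A,\alpha)$. Then there are $q\in(0,\alpha)$, a smooth function $\rho>0$ and a diffeomorphism $(\theta,t):A\to\R/q\Z\times[0,t_{\max}]$ with the following property. For every $R=\{a\leq t\leq b\}$, every $E$ and every section $u=\rho f$, the form
\begin{equation}\label{eq_QR}
Q^E_R(u):=\int_R\big(|\nabla u|^2+V|u|^2\big)-\int_{\partial R}(\partial_\nu\log\rho)\,|u|^2
\end{equation}
is given by
\begin{equation}\label{eq_normal}
Q^E_R(u)=\int_R\big(|\nabla_\theta f|^2-|f|^2+\rho^4|\nabla_tf|^2\big)\,d\theta\,dt .
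\end{equation}
\end{prop}

We call the level sets of $t$ \emph{parallels}. On a circle of length $q<\alpha\leq\pi$, the inequality $\int|\nabla_\theta f|^2\geq\int|f|^2$ holds for functions having a zero and for sections of $L_\alpha$. So we get

\begin{cor}\label{cor_normal}
a) If a Lipschitz function $u$ has a zero on every parallel of $R$, then $Q_R(u)\geq0$.

b) The form $Q_R^{L_\alpha}$ is non-negative.
\end{cor}

The main point in the proof of Proposition \ref{prop_normal} is that a twisted ground state has no zeros. For the Dirichlet problem with a reflection symmetry, this was shown by Helffer--Hoffmann-Ostenhof--Nadirashvili \cite{HHN}.

\begin{proof}[Proof of Proposition \ref{prop_normal}]
We realize $L_q$ as the trivial bundle with $\nabla=d+iq\omega$, where $\omega$ is a closed real $1$-form of period $1$. Let $e(q)$ be its first eigenvalue with the condition $\nabla_\nu u+Bu=0$. As $B\to+\infty$, it tends to $\lambda_D(A,q)$. We fix $B$ so that $e(0)<0<e(\alpha)$.

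Let $J$ be the set of $q\in[0,\pi)$ for which some ground state $w$ is a null-homotopic map $A\to\Cx\setminus\{0\}$. We have $0\in J$, and $e(0)$ is simple.

Take $q\in J$, $q>0$. Put $\rho=|w|$ and $\vartheta=\operatorname{Im}(\nabla w/w)$, a closed form of period $q$. The equation and the boundary condition for $w$ read
\begin{equation}\label{eq_polar}
d^*d\rho+\big(V-e(q)+|\vartheta|^2\big)\rho=0,\qquad d^*(\rho^2\vartheta)=0,\qquad\partial_\nu\rho+B\rho=0,\qquad\vartheta(\nu)=0 .
\end{equation}
So $\rho^2{*\vartheta}$ is closed and restricts to zero on $\partial A$. Hence it equals $dt$, where $t$ is non-constant, is constant on each boundary circle, and solves $d^*(\rho^{-2}dt)=0$. By Hopf's lemma, $t$ has no critical points on $\partial A$. Its interior critical points are isolated and have negative index, see Hartman--Wintner \cite{HW}. As $\chi(A)=0$, there are none.

Thus $t$, normalized by $\min t=0$, and a primitive $\theta$ of $\vartheta$ form orthogonal coordinates on $A$. We have $|dt|=\rho^2|d\theta|$, and $d\theta\,dt$ is $\rho^2|\vartheta|^2$ times the area element. Integration by parts and (\ref{eq_polar}) give (\ref{eq_normal}), with $V$ replaced by $V-e(q)$.

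We apply this to $R=A$ and $u=wv$, where $v$ is a complex function. For $\xi\in(2\pi/q)\Z$, we have $(\xi+1)^2-1\geq(1-q/\pi)\xi^2$. Expanding $v$ in Fourier series on the parallels, we obtain
\begin{equation}\label{eq_gap}
\int_A\big(|\nabla(wv)|^2+(V-e(q))|wv|^2\big)+B\int_{\partial A}|wv|^2\geq\Big(1-\frac q\pi\Big)\int_A\rho^2|dv|^2 .
\end{equation}
Therefore $e(q)$ is simple. The ground state then varies continuously with $q$ in the uniform norm, so $J$ is open.

Now let $q_n\in J$ tend to $q\in(0,\pi)$. Along a subsequence, the normalized ground states $w_n$ converge in $C^1$ to a ground state $w\not\equiv0$. By (\ref{eq_gap}) with $v=1/w_n$, the forms $d\log|w_n|$ are bounded in $L^2$. The functions $\log|w_n|$ are bounded on some open set, so $\log|w|\in H^1(A)$. By Trudinger's inequality, $|w|^{-2}$ is integrable. Since $w$ is Lipschitz, it has no zeros, and so $q\in J$.

We conclude that $J=[0,\pi)$. It remains to take $q\in(0,\alpha)$ with $e(q)=0$.
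\end{proof}

\section{Cutting along annuli, proofs of Theorems \ref{thm_mult}, \ref{thm_conv}}\label{sect_cut}

The main results rest on two statements. The first one holds for any connection, and we postpone its proof to Section \ref{sect_stab}.

\begin{thm}\label{thm_stab}
Let $Y$ be compact and connected, and let $E$ have rank $r$. Let $X$ be a finite-dimensional space of smooth sections of $E$, and let $\fa\geq Q^E|_X$ be a non-degenerate Hermitian form on $X$. Then there is a bounded measurable function $W\geq0$ such that $Q+W\geq0$ on $H^1(Y)$, and the index of $\fa-4W$ on $X$ is at most $Cr(K(Q)+b_1(Y))$.
\end{thm}

We use it through two corollaries, in which $Y$ is compact and may be disconnected. For the first one, take $X$ to be the negative spectral subspace on each component, and $\fa=Q^E|_X$.

\begin{cor}\label{cor_index}
We have $N(Q^E)\leq Cr(K(Q)+b_1(Y))$.
\end{cor}

We call two functions \emph{disjoint} if their product vanishes.

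\begin{cor}\label{cor_good}
In any finite family of non-negative Lipschitz functions on $Y$, some members can be declared \emph{good} so that the following holds.

a) Among pairwise disjoint members, at most $C(K(Q)+b_1(Y))$ are not good.

b) If each of $u$, $v$ is a sum of pairwise disjoint good members, then
\begin{equation}\label{eq_good}
Q(u)\geq0,\qquad Q(u+v)\geq-\tfrac12\big(Q(u)+Q(v)\big).
\end{equation}
\end{cor}

\begin{proof}
Approximate each member $u$ in $H^1$ by smooth functions $u_l$ supported in $\{u>0\}$. On each component of $Y$, apply Theorem \ref{thm_stab} to the span of the $l$-th approximations and to $\fa_l=Q+\epsilon_l$. Here $\epsilon_l\downarrow0$ is chosen so that these forms are non-degenerate. We get a potential $W_l$ on $Y$.

Call $u$ good if $4\int W_lu_l^2\leq\fa_l(u_l)$. Along a subsequence, this condition does not depend on $l$. Disjoint members which are not good give a negative space for $\fa_l-4W_l$, whence a).

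The condition is preserved under disjoint sums. So for the corresponding approximations of $u,v$ in b), we have $\fa_l(u_l)\geq0$ and
\[
Q(u_l+v_l)\geq-\int W_l(u_l+v_l)^2\geq-\tfrac12\big(\fa_l(u_l)+\fa_l(v_l)\big).
\]
Letting $l\to\infty$ gives (\ref{eq_good}).
\end{proof}

To formulate the second statement, let $M$ be compact and connected. A connected open set is \emph{inessential} if all its loops are contractible in $M$. From now on, an \emph{annulus in $M$} is a compact annulus in the interior of $M$ whose core is not contractible.

Suppose that $R_1,\ldots,R_P$ are disjoint annuli in $M$, each of the form $\{a\leq t\leq b\}$ for coordinates given by Proposition \ref{prop_normal}. Let $Y$ be the closure of their complement. We call the $2P$ new boundary components of $Y$ \emph{cut circles}. We define $Q^E_Y$ by (\ref{eq_form}), with $\beta=-\partial_\nu\log\rho$ on the cut circles, where $\nu$ points out of $Y$. The boundary terms on the two sides of a cut circle cancel, so
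\begin{equation}\label{eq_split}
Q^E(u)=Q_Y^E(u|_Y)+\sum_lQ^E_{R_l}(u|_{R_l}),\qquad N(Q^E)\leq N(Q^E_Y)+\sum_lN(Q^E_{R_l}).
\end{equation}

\begin{thm}\label{thm_dec}
Let $0<\alpha\leq\pi$ and $\kappa\geq0$. Suppose that $M$ contains

i) at most $\kappa$ pairwise disjoint inessential $Q$-unstable sets, and

ii) at most $\kappa$ annuli $A$ with disjoint interiors and $\lambda_D(A,\alpha)<0$.

\noindent Then there are $R_1,\ldots,R_P$ as above, with periods $q<\alpha$, such that
\begin{equation}\label{eq_dec}
P+b_1(Y)+K(Q_Y)\leq C(\kappa+b_1(M)+1).
\end{equation}
\end{thm}

In Section \ref{sect_red}, we derive the main results from Theorem \ref{thm_dec} and Corollary \ref{cor_index}. Theorem \ref{thm_dec} is proved in Section \ref{sect_choice}, up to an estimate on the effect of the cut, which is the subject of Section \ref{sect_fing}.

\subsection{Reduction to line bundles, proofs of Theorems \ref{thm_mult}, \ref{thm_conv}}\label{sect_red}

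\begin{proof}[Proof of Theorem \ref{thm_conv}]
We first check the assumptions of Theorem \ref{thm_dec} for $\alpha=\pi$ and $\kappa=K(Q^F)/r$. On an inessential set, $F$ has a parallel orthonormal frame. Multiplying this frame by a function with $Q<0$ gives $r$ pointwise orthogonal sections which span a negative space. This proves i).

The bundle $L_\pi$ is the complexification of the M\"obius bundle. If $\lambda_D(A,\pi)<0$, there is a real section of negative energy supported in the interior of $A$. Some component of the set where it does not vanish is $Q$-unstable, by (\ref{eq_kato}). The M\"obius bundle is trivial on this component. So the component contains no simple loop homotopic to the core of $A$, and it is inessential. Thus ii) follows from i).

Take $R_1,\ldots,R_P$ from Theorem \ref{thm_dec}. By Corollary \ref{cor_index} and (\ref{eq_dec}),
\begin{equation}\label{eq_thick}
N(Q_Y^F)+rP\leq C\big(K(Q^F)+r(b_1(M)+1)\big).
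\end{equation}

Let $R$ be one of the annuli. The bundle $F|_R$ is an orthogonal sum of $r$ flat line bundles $L$. We claim that
\begin{equation}\label{eq_line}
N(Q_R^L)\leq C\big(K(Q_R^L)+1\big).
\end{equation}
For trivial $L$, this is Corollary \ref{cor_index}. For $L=L_\alpha$ with $\alpha>0$, apply Theorem \ref{thm_dec} again, now to the surface $R$, the form $Q_R$, this $\alpha$, and $\kappa=K(Q_R^L)$. By Corollary \ref{cor_normal}b), the new annuli contribute nothing to the index in (\ref{eq_split}). So (\ref{eq_line}) follows from Corollary \ref{cor_index} and (\ref{eq_dec}).

By (\ref{eq_kato}) and Corollary \ref{cor_normal}a), every $Q_R^L$-unstable set contains a parallel. Hence, among disjoint connected $Q_R^L$-unstable sets, at most two meet $\partial R$. The others carry sections of $F$ over $M$ with $Q^F<0$. Taken over all $R$ and $L$, these sections are pointwise orthogonal and $Q^F$-orthogonal. Therefore
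\begin{equation}\label{eq_thin}
\sum_{R,L}K(Q_R^L)\leq K(Q^F)+2rP .
\end{equation}
Combining (\ref{eq_split}) with (\ref{eq_thick})--(\ref{eq_thin}), we get (\ref{eq_conv}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_mult}]
We may assume that $\lambda_k=0$. We claim that for small $\epsilon>0$,
\begin{equation}\label{eq_Keps}
K(Q^F-\epsilon)<k+r .
\end{equation}
Otherwise, for a sequence $\epsilon\to0$, there are $k+r$ pointwise orthogonal sections of unit $L^2$-norm with $Q^F(u)\leq\epsilon\|u\|^2$ on their span. The resolvent is compact, so along a subsequence they converge in $L^2$ and weakly in the form domain. The limits $u_1,\ldots,u_{k+r}$ are orthonormal and pointwise orthogonal almost everywhere, and $Q^F\leq0$ on their span.

At almost every point, at most $r$ of the $u_i$ are non-zero. So some $k$ of them vanish together on a set of positive measure. A non-zero combination of these $k$ sections is orthogonal to the first $k-1$ eigensections. By the min-max principle, it is an eigensection for $\lambda_k$. This contradicts unique continuation, and (\ref{eq_Keps}) follows.

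Let $n$ be the left-hand side of (\ref{eq_main}). The form $Q^F-\epsilon$ is negative definite on an $n$-dimensional space of smooth sections supported in a compact set $Z$. Choose a compact connected subsurface $M'$ containing an open neighborhood of $Z$. After adding to $M'$ the relatively compact components of its complement, we have $H_2(M,M';\R)=0$, and so $b_1(M')\leq b_1(M)$.

Choose a smooth boundary coefficient on $\partial M'$ which agrees with $\beta$ in a smaller neighborhood $\Omega$ of $Z$. We apply Lemma \ref{lem_conf} on $M'$ to $Q^F-\epsilon$, and denote the resulting form by $\widetilde Q^F$. Then $N(\widetilde Q^F)\geq n$. Multiplication by $\chi$ shows that $K(\widetilde Q^F)\leq K(Q^F-\epsilon)$. Theorem \ref{thm_conv} for $\widetilde Q^F$ and (\ref{eq_Keps}) now give (\ref{eq_main}).
\end{proof}

\subsection{Choice of the annuli, a proof of Theorem \ref{thm_dec}}\label{sect_choice}

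The idea is that most members of a large family of disjoint unstable sets run parallel to each other, so that a few annuli contain nearly all of them.

Take a family of pairwise disjoint connected $Q$-unstable sets $D_i$ of the maximal size $K(Q)$. At most $\kappa$ of them are inessential. Each of the others contains a smooth non-contractible simple loop $c_i$ in the interior of $M$. Being disjoint, these loops fall into at most $2b_1(M)+2$ isotopy classes. The loops of one class can be numbered $c_1,\ldots,c_s$ so that they are consecutive circles in an annulus bounded by $c_1$ and $c_s$. The annuli of different classes are disjoint. For $a<b$, let $A_{a,b}$ be the part between $c_a$ and $c_b$.

We divide each class into blocks. Start with $a=1$. Let $b\geq a$ be the largest index such that $b=a$ or $\lambda_D(A_{a,b},\alpha)>0$. The indices from $a$ to $\min(b+1,s)$ form a \emph{block}, and we restart with $a=b+2$. If a block is not the last one of its class, then
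\[
\lambda_D(A_{a,b+2},\alpha)<\lambda_D(A_{a,b+1},\alpha)\leq0 .
\]
By ii), the number $P'$ of blocks is at most $\kappa+2b_1(M)+2$.

Consider a block with $m:=b-a-1\geq4$. The $m$ sets $D_i$, $a<i<b$, are connected and miss $c_a\cup c_b$, so they lie in the interior of $A=A_{a,b}$. Thus Proposition \ref{prop_normal} applies to $A$. By Corollary \ref{cor_normal}a), each of these sets contains a parallel. Let $t_1<\cdots<t_m$ be the corresponding levels, and put
\[
R:=\{t_2\leq t\leq t_{m-1}\}.
\]
By connectedness and disjointness, $m-4$ of the sets lie in $R$, and each of the two components of $A\setminus R$ contains one of them.

Let $R_1,\ldots,R_P$ be the annuli obtained in this way, so that $P\leq P'$. Since $\chi(Y)=\chi(M)$ and $Y$ has at most $P+1$ components, we have $b_1(Y)\leq b_1(M)+P+1$.

Let $K_0$ be the maximal number of disjoint $Q_Y$-unstable sets which miss the cut circles. In every block, at most $7$ of the sets $D_i$ are not contained in $\bigcup R_l$. By the maximality of the family $(D_i)$, we get
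\[
K_0\leq\kappa+7P' .
\]
Theorem \ref{thm_dec} is therefore a consequence of the following

\begin{prop}\label{prop_fing}
We have $K(Q_Y)\leq C(K_0+P+b_1(Y))$.
\end{prop}

\subsection{Unstable sets meeting the cut, a proof of Proposition \ref{prop_fing}}\label{sect_fing}

An unstable set which comes from far away to a cut circle has to cross an unstable annulus. We show that too many such crossings are incompatible with Corollary \ref{cor_good}. Throughout this subsection, $Q$ stands for $Q_Y$.

Each cut circle $e$ has a collar $Z_e\subset Y$, the closure of a component of $A\setminus R$. These collars are pairwise disjoint. After reversing $t$ if necessary, $Z_e=\{0\leq t\leq s_e\}$ and $e=\{t=s_e\}$. On Lipschitz functions vanishing outside $Z_e$, the form $Q$ agrees with $Q_{Z_e}$ from (\ref{eq_QR}). So Corollary \ref{cor_normal}a) applies to them.

The interior of $Z_e$ is unstable. Hence there is $t_e\in(0,s_e)$ with $\lambda_D(\{0\leq t\leq t_e\},0)=0$. Let $\phi_e$ be the positive ground state of this annulus, extended by zero. Then
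\begin{equation}\label{eq_crit}
Q(\phi_e,v)=0\quad\text{for every Lipschitz }v\text{ vanishing outside }\{\phi_e>0\}.
\end{equation}

Take $K(Q)$ Lipschitz functions $f_j\geq0$ with pairwise disjoint supports, such that $Q(f_j)<0$ and $\{f_j>0\}$ is connected. Let $J_j$ be the set of cut circles which meet $\supp f_j$.

\medskip
\noindent\textbf{Step 1: discarding some functions.}
At most $K_0$ indices have $J_j=\emptyset$.

If $\{f_j>0\}\subset Z_e$, then this set contains a parallel. Two disjoint connected subsets of $Z_e$ cannot both contain a parallel and meet $e$. So at most $2P$ indices have $\{f_j>0\}\subset Z_e$ for some $e\in J_j$.

Suppose that $m$ indices have $\#J_j\geq3$. Cap all boundary circles of $Y$ by discs. Inside disjoint neighborhoods of the supports, join a point of each of these $m$ supports to three cut circles. We get an embedded simple bipartite graph with $m+2P$ vertices and $3m$ edges. The total genus is at most $b_1(Y)/2$, so Euler's formula gives $3m\leq2(m+2P)+2b_1(Y)$. That is, $m\leq4P+2b_1(Y)$.

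We discard the indices of these three kinds.

\medskip
\noindent\textbf{Step 2: truncation.}
For a remaining index $j$ and $e\in J_j$, let $m_{j,e}$ be the supremum of all $m>0$ such that $f_j>m\phi_e$ along some path in $Z_e$ from $\{t=0\}$ to $\{t=t_e\}$. It is finite, and it is positive by Step 1. The condition on $m$ is open, so it fails for $m=m_{j,e}$.

Consider the components of $\{f_j>m_{j,e}\phi_e\}\cap Z_e$ which meet $\{t\geq t_e\}$. By the above, they miss $\{t=0\}$. Let $v_{j,e}$ be equal to $f_j-m_{j,e}\phi_e$ on these components and to zero elsewhere. It is Lipschitz on $Y$. We put
\[
\hat f_j:=f_j-\sum_{e\in J_j}v_{j,e},\qquad\gamma_{j,e}:=-2m_{j,e}Q(\phi_e,v_{j,e})-Q(v_{j,e}).
\]
Then $0\leq\hat f_j\leq f_j$, and $\hat f_j$ vanishes near all cut circles. On $\{v_{j,e}>0\}$ we have $\hat f_j=m_{j,e}\phi_e$. As $Q$ is local,
\begin{equation}\label{eq_trunc}
Q(\hat f_j)=Q(f_j)+\sum_{e\in J_j}\gamma_{j,e}<\sum_{e\in J_j}\gamma_{j,e}.
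\end{equation}
We \emph{assign} $j$ to a circle $e\in J_j$ for which $\gamma_{j,e}$ is largest. We rescale $f_j$ so that $m_{j,e}=1$ for this circle, and write $v_j=v_{j,e}$, $\gamma_j=\gamma_{j,e}$.

\medskip
\noindent\textbf{Step 3: sectors.}
Let $I$ be a set of at least two indices assigned to the same circle $e$. Put $f_I=\sum_{j\in I}\hat f_j$ and $\gamma_I=\sum_{j\in I}\gamma_j$. For $j\in I$, fix a simple arc $\ell_j$ crossing $\{0\leq t\leq t_e\}$ on which $f_j>\phi_e/2$. These disjoint arcs divide $\{0<t<t_e\}$ into $\#I$ \emph{sectors} $S$. On $\ell_j$ we have $\hat f_j\geq\min(f_j,\phi_e)\geq\phi_e/2$. Hence the functions
\[
\phi_{I,S}:=1_S\cdot\big(\tfrac12\phi_e-f_I\big)_+
\]
are Lipschitz. We claim that
\begin{equation}\label{eq_sect}
Q(f_I,\phi_{I,S})=-Q(\phi_{I,S}),\qquad4Q(\phi_{I,S})\geq\gamma_I .
\end{equation}
The identity follows from (\ref{eq_crit}), since $f_I=\frac12\phi_e-\phi_{I,S}$ on $\{\phi_{I,S}>0\}$.

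For the inequality, consider
\[
u=\phi_e+\sum_{j\in I}v_j-2\phi_{I,S}.
\]
The functions $v_j$ and $\phi_{I,S}$ are pairwise disjoint. So (\ref{eq_crit}) gives $Q(u)=4Q(\phi_{I,S})-\gamma_I$. By Corollary \ref{cor_normal}a), it suffices to find a zero of $u$ on every parallel of $Z_e$.

A parallel with $0<t<t_e$ contains an arc in $\overline S$ joining the two sides of $S$. This arc meets two of the disjoint closed sets $\supp f_j$, $j\in I$, so it is not covered by them. At an uncovered point we have $2\phi_{I,S}=\phi_e$, and thus $u=0$. A parallel with $t\geq t_e$ meets all these supports, so it also has an uncovered point, where $u=0$. Finally, $u=0$ on $\{t=0\}$. This proves (\ref{eq_sect}).

\medskip
\noindent\textbf{Step 4: counting.}
The functions $\hat f_j$ and $\phi_{I,S}$, for all $j$, $I$, $S$, form a finite family supported away from the cut circles. By Lemma \ref{lem_conf}, there is a form $\widetilde Q=Q+V_1$ which agrees with $Q$ on their span and satisfies $K(\widetilde Q)\leq K_0$. We apply Corollary \ref{cor_good} to $\widetilde Q$ and this family. Let $n=C(K_0+b_1(Y))$ be the bound from its part a).

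Let $I_e$ be the set of indices $j$ assigned to $e$ for which $\hat f_j$ is good. All but at most $n$ of the remaining indices lie in some $I_e$. For $j\in I_e$, we have $Q(\hat f_j)\geq0$. By (\ref{eq_trunc}) and $\#J_j\leq2$, we get $\gamma_j>0$ and $Q(\hat f_j)\leq2\gamma_j$.

Suppose that $I=I_e$ has at least two elements, and let $v$ be the sum of those $\phi_{I,S}$ which are good. By (\ref{eq_sect}) and (\ref{eq_good}),
\[
Q(f_I)-Q(v)=Q(f_I+v)\geq-\tfrac12\big(Q(f_I)+Q(v)\big).
\]
Hence $Q(v)\leq3Q(f_I)\leq6\gamma_I$. By (\ref{eq_sect}), each good sector contributes at least $\gamma_I/4>0$ to $Q(v)$. So $I_e$ has at most $24$ good sectors.

The functions $\phi_{I_e,S}$, over all $e$ and $S$, are pairwise disjoint, so at most $n$ of them are not good. Consequently $\sum_e\#I_e\leq n+48P$, and at most $2n+48P$ indices remained after Step 1. This proves Proposition \ref{prop_fing}. \qed

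\section{Stabilizing potentials}\label{sect_stab}

It remains to establish Theorem \ref{thm_stab}. In Section \ref{sect_stab_pf}, we reduce it to an analytic statement, proved in Section \ref{sect_extr}, and a topological one, proved in Section \ref{sect_sep}.

If $Q\geq0$, then $\fa\geq0$ by (\ref{eq_kato}), and we take $W=0$. So we assume throughout that $K(Q)\geq1$.

\subsection{Localization of the ground state, a proof of Theorem \ref{thm_stab}}\label{sect_stab_pf}

Given $W$ and $h$ as in (\ref{eq_gs}), we put
\[
\En(s):=\int_Yh^2|\nabla s|^2,\qquad\mu(s):=\int_YWh^2|s|^2 .
\]
Let $E'=E\oplus\Cx$, with the trivial connection on the second summand.

\begin{prop}\label{prop_extr}
There are a bounded $W\geq0$ such that $Q+W$ has lowest eigenvalue $0$, a positive ground state $h\in C^1(Y)$, smooth sections $u_0,\ldots,u_m$ of $E'$, and a real number $n$ with the following properties. Here $\psi_j=u_j/h$ and $\Psi=(\psi_0,\ldots,\psi_m)$.

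a) The index of $\fa-4W$ on $X$ is at most $n$.

b) We have $\mu(1)\geq n$ and $\En(\Psi)\leq9n+2$.

c) For every unit vector $c\in\Cx^{m+1}$, we have $\mu(\sum c_j\psi_j)\leq1$ and $\En(\sum c_j\psi_j)\leq9$.

d) We have $|\Psi|\geq1/2$ at every point of $Y$.
\end{prop}

\begin{prop}\label{prop_sep}
Let $S$ be a closed connected Riemannian surface of genus $p$, and let $\tau$ be the distance to a point $o\in S$. For integers $i\geq-1$, put $B_i=\{30i<\tau<30i+60\}$. Let $\mathcal D$ be a family of non-empty connected sets, each contained in some $B_i$, with at most $K$ pairwise disjoint members. Then there are at most $C(K+p)$ balls of radius $1/2$ whose union meets every member of $\mathcal D$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_stab}]
We have to bound the number $n$ from Proposition \ref{prop_extr}. The section $\Phi=\Psi/|\Psi|$ of $E'\otimes\Cx^{m+1}$ is smooth, since $h$ cancels in this ratio. By d), we have $|\nabla\Phi|\leq2|\nabla\Psi|$.

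Choose $\delta>0$ with $\delta\int h^2\leq1$, and multiply the metric of $Y$ by $|\nabla\Phi|^2+\delta$. Let $S$ be the double of $Y$, or $Y$ itself if $\partial Y=\emptyset$. Its genus is at most $b_1(Y)$. By reflection, $S$ gets a continuous metric $\mathsf g_0$. We choose a smooth metric $\mathsf g$ with $\mathsf g_0\leq\mathsf g\leq2\mathsf g_0$, and let $\tau$ be the $\mathsf g$-distance to a point. In the original metric of $Y$, we have $|d\tau|^2\leq2(|\nabla\Phi|^2+\delta)$. So by b),
\begin{equation}\label{eq_tau}
\En(\tau)\leq72n+18 .
\end{equation}

Let $\mathcal D$ be the family of connected $Q$-unstable subsets of $Y$ contained in some $B_i$. Proposition \ref{prop_sep} gives at most $C(K(Q)+b_1(Y))$ balls. Let $x_l\in Y$ be their centers, reflected into $Y$ if necessary. Each tensor $\Phi(x_l)$ has rank at most $r+1$. So there is an orthogonal projection $\Pi$ of $\Cx^{m+1}$, of rank
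\begin{equation}\label{eq_rank}
z\leq Cr\big(K(Q)+b_1(Y)\big),
\end{equation}
such that $\Pi\Phi(x_l)=\Phi(x_l)$ for all $l$. By c), we have $\mu(\Pi\Psi)\leq z$ and $\En(\Pi\Psi)\leq9z$.

The function $|\Pi\Phi|$, extended to $S$ by reflection, is $1$-Lipschitz for $\mathsf g$. It equals $1$ at the centers, so it is at least $1/2$ on the balls. By d), the function
\[
\eta:=\big(1-4|\Pi\Psi|\big)_+
\]
vanishes at the points of $Y$ lying in the balls. Hence it has a zero in every member of $\mathcal D$. Also, $\En(\eta)\leq144z$.

Put $\zeta_i=1_{B_i}\sin(\pi(\tau-30i)/60)$. Then $\sum\zeta_i^2=1$ and $\sum|d\zeta_i|^2=(\pi/60)^2|d\tau|^2$. No component of $\{\eta\zeta_i>0\}$ belongs to $\mathcal D$, so $Q(h\eta\zeta_i)\geq0$. Summing over $i$ and using (\ref{eq_gs}), we get
\[
\mu(\eta)\leq\En(\eta)+(\pi/60)^2\En(\tau).
\]
Since $1\leq2\eta^2+32|\Pi\Psi|^2$, property b) and (\ref{eq_tau}) give
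\[
n\leq\mu(1)\leq320z+2(\pi/60)^2(72n+18)\leq320z+\frac n2+1 .
\]
Together with (\ref{eq_rank}) and $K(Q)\geq1$, this finishes the proof.
\end{proof}

\subsection{An extremal potential, a proof of Proposition \ref{prop_extr}}\label{sect_extr}

We minimize a truncated logarithmic determinant. Property d) will come from the optimality condition and the maximum principle.

\medskip
\noindent\textbf{Step 1: the functional.}
For bounded $W\geq0$, let $\fw(u,v)=\int W\langle u,v\rangle$ on $X$. Define $\fT:X\to X$ by $\fw(u,v)=\fa(\fT u,v)$. It vanishes on $\ker\fw$, and $\fw(\fT u,v)=\fa(\fT u,\fT v)$ is Hermitian. So $\fT$ induces a self-adjoint operator on $X/\ker\fw$.

Thus the non-zero eigenvalues $\sigma_1,\ldots,\sigma_m$ of $\fT$ are real and semisimple, and there are eigenvectors $e_j$ with
\begin{equation}\label{eq_diag}
\fw(e_i,e_j)=\delta_{ij},\qquad\fa(e_i,e_j)=\delta_{ij}/\sigma_j .
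\end{equation}
Their $\fw$-orthogonal complement $X_0$ is also $\fa$-orthogonal to them, and $\fT^2=0$ on $X_0$.

Fix a continuous function $\chi:[0,\infty)\to[0,1]$, equal to $0$ on $[0,1/8]$ and to $1$ on $[1/4,\infty)$. We put
\[
\chi_j:=\chi(|\sigma_j|),\qquad n:=\sum_j\chi_j,\qquad\Theta(W):=\sum_j\int_0^{|\sigma_j|}\chi(s)\,\frac{ds}s .
\]
The function $\Theta\geq0$ depends continuously on $\fw$.

Suppose that $\dot W$ is bounded and $W+s\dot W\geq0$ for small $s>0$. We use first order perturbation theory for a semisimple eigenvalue $\sigma\neq0$, see \cite[Chapter II, \S2.3]{Ka}. The eigenvalues issuing from $\sigma$ are differentiable at $s=0$, and the sum of their derivatives is
\[
\sum_{\sigma_j=\sigma}\fw(\dot\fT e_j,e_j)=\sigma\sum_{\sigma_j=\sigma}\int\dot W|e_j|^2 .
\]
Eigenvalues near $0$ do not contribute to $\Theta$. Hence
\begin{equation}\label{eq_der}
\frac{d}{ds}\Big|_{s=0^+}\Theta(W+s\dot W)=\int_Y\dot W\sum_j\chi_j|e_j|^2 .
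\end{equation}

\medskip
\noindent\textbf{Step 2: the minimizer.}
Let $\mathcal W$ be the set of bounded $W\geq0$ with $Q+W\geq0$. Choose $W_0\in\mathcal W$ with $\Theta(W_0)\leq\inf_{\mathcal W}\Theta+1/2$. Then choose $\epsilon>0$ with $\epsilon\int W_0\leq1/2$ and $\epsilon Q(1)\leq1$.

Let $\Lambda\geq\|W_0\|_\infty$ be a large number, to be fixed in Step 3. The set $\{W\in\mathcal W:W\leq\Lambda\}$ is weak-$*$ compact. So $\Theta(W)+\epsilon\int W$ attains its minimum on it, at some $W$. Comparison with $W_0$ gives
\begin{equation}\label{eq_mass}
\epsilon\int_YW\leq1 .
\end{equation}
We put
\[
u_0=(0,\sqrt\epsilon),\qquad u_j=(\sqrt{\chi_j}\,e_j,0),\qquad U=(u_0,\ldots,u_m).
\]
By (\ref{eq_der}), the derivative of the minimized function in the direction $\dot W$ is $\int\dot W|U|^2$.

Since $K(Q)\geq1$, we have $W\neq0$. If $Q+W$ were positive definite, we could move in the direction $\dot W=-W$ and decrease the minimum. So its lowest eigenvalue is $0$. This eigenvalue is simple, and it has a positive eigenfunction $h\in C^1(Y)$.

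Let us check a). By (\ref{eq_kato}), we have $\fa+\fw\geq0$. On $X_0$, the form $\fa+s\fw$ is non-degenerate for all real $s$, because $\fT$ is nilpotent there. It is non-negative for $s=1$, so it is positive definite for all $s$. Thus the index of $\fa-4\fw$ is the number of $j$ with $1/\sigma_j<4$. As $1/\sigma_j\geq-1$, all these $j$ have $\chi_j=1$. This proves a).

Next, by (\ref{eq_gs}) and (\ref{eq_diag}),
\[
\mu\Big(\sum_{j\geq1}c_j\psi_j\Big)=\sum_{j\geq1}\chi_j|c_j|^2,\qquad
\En\Big(\sum_{j\geq1}c_j\psi_j\Big)\leq\sum_{j\geq1}\chi_j\Big(1+\frac1{\sigma_j}\Big)|c_j|^2\leq9\sum_{j\geq1}\chi_j|c_j|^2 .
\]
The section $\psi_0$ lies in the other summand of $E'$. By (\ref{eq_mass}), it satisfies $\mu(\psi_0)\leq1$ and $\En(\psi_0)=\epsilon(Q+W)(1)\leq2$. This gives c) and the second inequality in b). None of these statements depends on the normalization of $h$.

\medskip
\noindent\textbf{Step 3: the pointwise bound.}
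We normalize $h$ so that the essential supremum of $|U|/h$ on $\{W>0\}$ is $1$. Then $\mu(1)\geq\int W|U|^2\geq n$, which completes b). We claim that
\begin{equation}\label{eq_opt}
W=\Lambda\quad\text{almost everywhere on }\{h>|U|\}.
\end{equation}
Suppose not. Then there are $c_1<c_2<1$, $\delta>0$, and sets $\Omega_1$, $\Omega_2$ of positive measure such that
\[
|U|^2\leq c_1h^2,\ \ W\leq\Lambda-\delta\ \text{ on }\Omega_1,\qquad|U|^2\geq c_2h^2,\ \ W\geq\delta\ \text{ on }\Omega_2 .
\]
For a suitable $c>0$, the direction $\dot W=c1_{\Omega_1}-1_{\Omega_2}$ satisfies $\int\dot Wh^2>0>\int\dot W|U|^2$. The first inequality says that the lowest eigenvalue increases in this direction, so the direction is admissible. The second one contradicts minimality. This proves (\ref{eq_opt}).

By (\ref{eq_mass}), the form $\fw$ is bounded independently of $\Lambda$. If $\chi_j\neq0$, then for all $v\in X$,
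\[
|\fa(e_j,v)|=|\fw(e_j,v)|/|\sigma_j|\leq8\,\fw(v,v)^{1/2}.
\]
As $\fa$ is non-degenerate, these $e_j$ stay in a bounded subset of $X$. Hence the function $|U|\geq\sqrt\epsilon$ is bounded in $C^2(Y)$ independently of $\Lambda$.

We can therefore choose first a smooth function $\omega:Y\to[1,2]$ with large $\partial_\nu\omega$, and then $\Lambda$, so that $Q+\Lambda$ is positive definite and $\bar h=\omega|U|$ satisfies
\[
\partial_\nu\bar h+\beta\bar h\geq0\ \text{ on }\partial Y,\qquad d^*d\bar h+(V+\Lambda)\bar h\geq0\ \text{ on }Y .
\]
Let $v=(h-\bar h)_+$. By (\ref{eq_opt}), we have $(Q+\Lambda)(h,v)=(Q+W)(h,v)=0$. On the other hand, $(Q+\Lambda)(\bar h,v)\geq0$. Subtracting, we get $(Q+\Lambda)(v)\leq0$, so $v=0$. Thus $h\leq2|U|$, which is d). \qed

\subsection{Geodesic separators, a proof of Proposition \ref{prop_sep}}\label{sect_sep}

In a graph with a rooted spanning tree, a \emph{root path} is the path in the tree from a vertex to the root. Graphs may have loops and multiple edges.

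\begin{lem}\label{lem_graph}
Let $G$ be a finite graph which embeds in a closed surface of genus $p$, and let $T$ be a rooted spanning tree of $G$. Consider a family of non-empty connected subgraphs with at most $K$ pairwise disjoint members. Then the union of some $4p+3K$ root paths meets every member.
\end{lem}

We first deduce Proposition \ref{prop_sep} from Lemma \ref{lem_graph}.

\begin{proof}[Proof of Proposition \ref{prop_sep}]
Take a geodesic triangulation of $S$ with a vertex at $o$ and with convex triangles of diameter less than $1/10$. Add a minimizing geodesic from each vertex to $o$. We get a finite embedded graph which contains a minimizing geodesic from each of its vertices, old or new, to $o$. The first edges of such geodesics form a spanning tree $T$ rooted at $o$. Along its root paths, $\tau$ decreases with unit speed. By adding diagonals in the faces, we complete the graph to a triangulation $G$.

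Let $G_s$ be the subgraph induced on the vertices with $\tau\leq s$. It is connected or empty. Let $\mathcal N_s$ be its regular neighborhood, and let $p(s)$ be the genus of $\mathcal N_s$, with $p(s)=0$ for $s<0$. The function $p(s)$ is non-decreasing and bounded by $p$.

We claim that for $0\leq s<s'$, the graph $G_{s'}/G_s$, obtained by collapsing $G_s$ to a vertex, embeds in genus $p(s')-p(s)$. Take $\mathcal N_s$ inside the interior of $\mathcal N_{s'}$. Let $\Sigma$ run over the components of the closure of $\mathcal N_{s'}\setminus\mathcal N_s$, and let $c_\Sigma\geq1$ be the number of circles which $\Sigma$ shares with $\mathcal N_s$. Then
\[
p(s')-p(s)=\sum_\Sigma\big(\operatorname{genus}(\Sigma)+c_\Sigma-1\big).
\]
Glue to each $\Sigma$, along these circles, a sphere with $c_\Sigma$ holes. The result has genus $\operatorname{genus}(\Sigma)+c_\Sigma-1$. Inside this sphere, prolong the edges arriving at the circles, without crossings, to a single new vertex. In the connected sum of these surfaces, the new vertices can be merged into one. This proves the claim.

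Put $s_i=30i-1/10$ and $s_i'=30i+60+1/10$. Let $H_i=G_{s_i'}/G_{s_i}$, rooted at the collapsed vertex. If $s_i<0$, let $H_i=G_{s_i'}$, rooted at $o$. The graph $H_i$ has a spanning tree induced by $T$, and it embeds in genus $p_i=p(s_i')-p(s_i)$. A real number lies in at most three of the intervals $(s_i,s_i']$, so $\sum p_i\leq3p$.

Let $K_i$ be the maximal number of disjoint members of $\mathcal D$ contained in $B_i$. The sets $B_i$ with $i$ of a given parity are disjoint, so $\sum K_i\leq2K$.

For a member $D\subset B_i$, the vertices of the closed triangles meeting $D$ induce a connected subgraph of $H_i$. It does not contain the collapsed vertex. If two such subgraphs are disjoint, then so are the corresponding members. By Lemma \ref{lem_graph}, all these subgraphs are met by $4p_i+3K_i$ root paths of $H_i$.

Without the collapsed vertex, such a root path is a curve in $S$ of length less than $61$. It is covered by at most $123$ balls of radius $1/4$. The concentric balls of radius $1/2$, over all $i$, meet every member of $\mathcal D$. Their number is at most $123(12p+6K)$.
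\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_graph}]
We may assume that $G$ is simple and has at least three vertices. After decreasing $p$, we may assume that the embedding is cellular. We add edges so that all faces become triangles.

The complement of $T$ in the surface is connected. So the dual graph has a spanning tree $T^*$ which crosses no edge of $T$. By Euler's formula, exactly $2p$ edges are neither in $T$ nor crossed by $T^*$. We select the root paths from their ends, at most $4p$ in total.

Let $e$ be an edge crossed by $T^*$. Removing its dual from $T^*$ divides the faces into two classes, which we call the \emph{sides} of $e$. Their common boundary is a cycle modulo $2$. Outside $T$, it contains only $e$ and some of the $2p$ edges above, so it is the sum of the fundamental cycles of these edges. Every vertex incident to both sides lies on this boundary. Hence, if a connected subgraph avoids the selected paths and the root paths from the ends of $e$, then all faces incident to its vertices are on one side of $e$.

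Choose a root of $T^*$. Say that a member of the family is \emph{below} a face $f$ if all faces incident to its vertices lie in the subtree of $T^*$ at $f$. Call a member \emph{free} if it avoids all paths selected so far. As long as there are free members, choose a face $f$ of maximal depth with a free member $D$ below it. Select the three root paths from the vertices of $f$.

Let $D'$ be a member which is still free after this. It has no vertex on $f$, and it lies on one side of each edge of $f$ crossed by $T^*$. By the choice of $f$, it is not below a child of $f$. So all faces incident to its vertices lie outside the subtree at $f$, and $D'$ is disjoint from $D$.

The members $D$ chosen at successive steps are thus pairwise disjoint. So the process stops after at most $K$ steps, with at most $4p+3K$ selected paths.
\end{proof}

\end{document}
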